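\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\begin{document}

\title{Conformally symmetric wormholes without classical exotic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
It has been suggested that the conformal factor of a wormhole admitting
conformal motions can account for its exotic matter. We give this
suggestion a precise meaning and determine when it is true. The symmetry
allows the vacuum null energy of any conformal field theory to be
expressed exactly through the conformal factor and the anomaly
coefficients. Without an $R^2$ coupling, this vacuum energy can supply
all the exotic matter only if the wormhole is conformal to a region of
global $AdS_2\times S^2$ and its throat radius obeys a sharp bound. The
wormholes with a static conformal factor are thereby excluded. A
time-dependent conformal factor, on the other hand, leads to geodesically
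complete solutions of the semiclassical Einstein equations in closed
form. For every negative cosmological constant there is also a solution
whose classical matter satisfies the dominant energy condition. No
cut-off or thin shell is needed.
\end{abstract}

\section{Introduction}

A traversable wormhole is a bridge between two universes, or between
distant parts of a single one. Following Morris and Thorne \cite{MT88},
we describe it by the line element
\begin{equation}\label{E:MT}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2,
\end{equation}
where $d\Omega^2$ is the metric of the unit sphere. Planck units are used
throughout. The \emph{redshift function} $\Phi$ is finite, and the
\emph{shape function} satisfies $b(r_0)=r_0$ at the \emph{throat}
$r=r_0$. Since the geometry flares out there, the total stress-energy
tensor violates the null energy condition (NEC). In terms of the energy
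density and the radial and transverse pressures, this condition reads
\begin{equation}
\rho+p_r\ge0,\qquad \rho+p_t\ge0 .
\end{equation}
Matter that fails it is said to be exotic.

Kuhfittig \cite{pK16} argued that if the wormhole has a conformal Killing
vector,
\begin{equation}
\mathcal{L}_\xi g_{\mu\nu}=\psi(r)\,g_{\mu\nu},
\end{equation}
then the conformal factor $\psi$ accounts for the exotic matter. The
argument treats two choices of the energy density and requires a cut-off.
It does not identify a source of the negative null energy, which is still
present. The same question remains for the larger family of B\"ohmer,
Harko and Lobo \cite{BHL07}, who left time-dependent conformal factors
for future work.

There is a known mechanism by which a conformal rescaling produces
stress-energy, namely the trace anomaly of quantum fields. So we consider
the semiclassical equations
\begin{equation}\label{E:semi}
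G_{\mu\nu}+\Lambda g_{\mu\nu}+\alpha H_{\mu\nu}
=8\pi\left(T^{\rm q}_{\mu\nu}+T^{\rm cl}_{\mu\nu}\right).
\end{equation}
Here $T^{\rm q}_{\mu\nu}$ is the renormalized vacuum stress-energy tensor
of a conformal field theory with anomaly coefficients $a>0$ and $c>0$,
$T^{\rm cl}_{\mu\nu}$ belongs to a classical anisotropic fluid, and
$\alpha H_{\mu\nu}$ comes from a term $\alpha R^2$ added to $R-2\Lambda$
in the action. We say that the conformal factor \emph{accounts for the
exotic matter} if $T^{\rm cl}_{\mu\nu}$ satisfies the NEC everywhere.

The idea of supporting a wormhole by vacuum polarization is not new.
Hochberg, Popov and Sushkov \cite{HPS97} obtained numerical solutions
from an approximate stress-energy tensor. Krasnikov \cite{sK00} divided
the source into the vacuum stress of conformal fields and an ordinary
remainder, as we do, and estimated the former. Long wormholes held open
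by Casimir energy were constructed by approximate matching in
Ref.~\cite{MMP}, while Refs.~\cite{UO10,JJ26} evaluate the quantum stress
on fixed backgrounds. The anomaly-supported wormholes of
Refs.~\cite{CCS22,TA25} use the trace of $T^{\rm q}_{\mu\nu}$ together
with an additional ansatz. Freivogel et al.\ \cite{F19} studied
conformally flat wormholes with planar symmetry, but set the anomaly
aside in order to solve the field equations. Here the whole tensor
$T^{\rm q}_{\mu\nu}$ is kept, without approximation.

Every conformally symmetric wormhole is conformal to the product of a
unit sphere and a two-dimensional spacetime of constant curvature
$-\kappa$. Ref.~\cite{pK16} is the case $\kappa=0$. With the quantum
fields in the invariant vacuum of this product, we prove the following.

(I) Let $\alpha=0$. If the conformal factor accounts for the exotic
matter, then $\kappa\ge1$, the redshift function has the form
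$e^\Phi=r\cosh(\sqrt\kappa\,y)$ with $y=\int dl/r$ and $l$ the proper
distance, and
\begin{equation}\label{E:bound}
r_0^2<\frac{2}{\pi}\left[a+\frac{c}{3}(\kappa-1)\right].
\end{equation}

(II) Conversely, every $r_0$ allowed by (\ref{E:bound}) is attained by a
geodesically complete solution in closed form. For $\kappa=1$ this holds
in every conformal field theory. For $\kappa>1$ it holds if the invariant
vacuum exists and the renormalization scale lies in a suitable half-line.

(III) For every conformal field theory and every $\Lambda<0$, there is a
geodesically complete wormhole with two anti-de Sitter ends whose
classical matter satisfies the dominant energy condition. The coupling
$\alpha$ may be nonzero, subject only to the positivity condition
(\ref{E:Geff}).

\section{Conformal Killing vectors}

Let $dy=dl/r$ and $n=e^\Phi/r$. Line element (\ref{E:MT}) then becomes
\begin{equation}\label{E:line}
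ds^2=r^2\,d\hat s^2,\qquad d\hat s^2=-n^2dt^2+dy^2+d\Omega^2 .
\end{equation}
By a wormhole we mean a metric of this form in which $r(y)$ and $n(y)$
are smooth and positive on an open interval, with $r\to\infty$ at both
ends. The minimum of $r$ is $r_0$. The two sides need not be mirror
images. With primes denoting $d/dy$, define
\begin{equation}\label{E:defs}
\psi=\frac{r'}{r},\qquad \nu=\frac{n'}{n},\qquad
\kappa=\frac{n''}{n},\qquad w=\psi'-\nu\psi-\psi^2 .
\end{equation}
Since $\psi=dr/dl$, we have $b=r(1-\psi^2)$, as in Ref.~\cite{pK16}. The
orthonormal components of the Einstein tensor satisfy
\begin{equation}\label{E:G}
\begin{gathered}
r^2G_{\hat t\hat t}=1-\psi^2-2\psi',\qquad
r^2(G_{\hat t\hat t}+G_{\hat r\hat r})=-2w,\\
r^2(G_{\hat t\hat t}+G_{\hat\theta\hat\theta})=1+\kappa+2\nu\psi ,
\end{gathered}
\end{equation}
and the scalar curvature is given by
\begin{equation}\label{E:R}
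r^2R=2(1-\kappa)-6(\psi'+\psi^2+\nu\psi).
\end{equation}

We call the wormhole conformally symmetric if it has a conformal Killing
vector that is not a combination of $\partial_t$ and the rotations. This
happens if and only if $\kappa$ is constant. The classification is known
\cite{MMT95,TKC12}, but the global statement has a short proof, which we
include.

The metrics $g$ and $\hat g$ have the same conformal Killing vectors. If
$\kappa$ is constant, the $(t,y)$ factor of $\hat g$ has constant
curvature $-\kappa$ and hence three Killing vectors. If $\kappa$ is not
constant, choose an interval on which $\kappa'\ne0$ and $\kappa\ne1$.
There the Weyl tensor is of type D, with principal planes tangent to the
two factors. A conformal motion preserves these planes, so $\xi$ is the
sum of a vector field on each factor. Restricting
$\mathcal{L}_\xi\hat g=f\hat g$ to each factor in turn shows that $f$ is
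constant, and $f=0$ because a sphere has no proper homothety. Thus the
angular part of $\xi$ is a rotation, and the other part is a Killing
vector. The latter preserves the curvature, so $\xi^y\kappa'=0$. Then
$\xi^y=0$, and Killing's equations make $\xi^t$ constant. Since a
conformal Killing vector is determined by its values on an open set, the
claim follows.

From now on $\kappa$ is constant. The following three cases are of
particular interest, the last two having $\kappa=k^2$:
\begin{align}
n&=1, & 2\xi&=\partial_y, \label{E:case1}\\
n&=e^{-ky}, & 2\xi&=\partial_y+kt\,\partial_t, \label{E:case2}\\
n&=\cosh ky, & 2\xi&=\cos kt\,\partial_y-\tanh ky\,\sin kt\,\partial_t .
\label{E:case3}
\end{align}
In each case $\mathcal{L}_\xi g=2\xi^y\psi\,g$. Eqs.~(\ref{E:case1}) and
(\ref{E:case2}) are the families of Refs.~\cite{pK16} and \cite{BHL07},
with the static conformal factor $\psi$. In Eq.~(\ref{E:case3}), $\hat g$
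is the metric of global $AdS_2\times S^2$ and the conformal factor is
$\psi\cos kt$.

Two asymptotically flat ends are impossible in any case. They would
require $\nu\to\mp1$ as $y\to\pm\infty$, and no solution of
$\nu'=\kappa-\nu^2$ behaves in this way.

\section{The vacuum stress-energy tensor}

The trace anomaly has the form
\begin{equation}\label{E:anomaly}
T^{{\rm q}\,\mu}{}_\mu=\frac{c\,\mathcal{C}^2-aE_4}{16\pi^2},
\end{equation}
where $\mathcal{C}^2$ is the square of the Weyl tensor and
$E_4=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$.
Any $\Box R$ term is absorbed in $\alpha$. For $N_0$ conformal scalars,
$N_{1/2}$ massless Dirac fields and $N_1$ Maxwell fields \cite{BD82},
\begin{equation}\label{E:free}
a=\frac{N_0+11N_{1/2}+62N_1}{360},\qquad
c=\frac{N_0+6N_{1/2}+12N_1}{120}.
\end{equation}

We rely on the standard transformation law for the renormalized tensor
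\cite{BC77,dP82}, in its variational form \cite{rR84,KS11}. For
corresponding states on $\hat g$ and $g=e^{2\sigma}\hat g$,
\begin{equation}\label{E:law}
\sqrt{-g}\,T^{{\rm q}\,\mu}{}_\nu-\sqrt{-\hat g}\,\hat T^\mu{}_\nu
=2\hat g_{\nu\lambda}\frac{\delta\Gamma}{\delta\hat g_{\mu\lambda}},
\end{equation}
where $\sigma$ is held fixed in the variation and
\begin{multline}\label{E:WZ}
\Gamma=\frac{1}{16\pi^2}\int d^4x\sqrt{-\hat g}\,
\Big\{\sigma\big(c\,\hat{\mathcal{C}}^2-a\hat E_4\big)\\
+a\big[4\hat G^{\mu\nu}\partial_\mu\sigma\,\partial_\nu\sigma
+4(\hat\nabla\sigma)^2\hat\Box\sigma+2(\hat\nabla\sigma)^4\big]\Big\}.
\end{multline}
In our case $\sigma=\ln r$.

The state is assumed to be an \emph{invariant vacuum}: its tensor
$\hat T_{\mu\nu}$ shares the local isometries of $\hat g$. Then
$-\hat\rho=\hat p_r=\hat p$ is a constant. For $\kappa=1$ the metric is
conformally flat, and we always take the conformal vacuum. This is the
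ground state on the Einstein static universe, which exists in every
conformal field theory.

To evaluate Eq.~(\ref{E:law}), replace $dy^2$ by $h^2dy^2$ for the
moment. The $(t,y)$ factor then has scalar curvature
$R_2=-2(n'/h)'/(nh)$, and
\[
\hat{\mathcal{C}}^2=\tfrac13(R_2+2)^2,\qquad \hat E_4=4R_2,\qquad
\hat G^{\mu\nu}\partial_\mu\sigma\,\partial_\nu\sigma=-\psi^2/h^2 .
\]
Up to boundary terms, $\Gamma=\frac{1}{4\pi}\int L\,dt\,dy$ with
\begin{equation}\label{E:L}
L=\frac c3\,nh\,\sigma(R_2+2)^2
+a\left[-\frac{8n'\psi+4n\psi^2}{h}+\frac{8n'\psi^3+6n\psi^4}{3h^3}\right].
\end{equation}
We vary $n$ and $h$, and afterward set $h=1$ and $n''=\kappa n$. This gives
\begin{align*}
16\pi^2(r^4\rho^{\rm q}+\hat p)=-\frac{\delta L}{\delta n}
&=a\left[-8\psi'(1-\psi^2)+4\psi^2-2\psi^4\right]\\
&\quad+\frac{4c}{3}(\kappa-1)\left[(1+\kappa)\sigma-2\psi'\right],\\
16\pi^2(r^4p_r^{\rm q}-\hat p)=\frac1n\frac{\delta L}{\delta h}
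&=a\left[8\nu\psi(1-\psi^2)+4\psi^2-6\psi^4\right]\\
&\quad-\frac{4c}{3}(\kappa-1)\left[(1+\kappa)\sigma-2\nu\psi\right].
\end{align*}
The transverse pressure follows from Eq.~(\ref{E:anomaly}), in which
\[
r^4\mathcal{C}^2=\tfrac43(\kappa-1)^2,\qquad
r^4E_4=-\frac8n\left[n(\nu+\psi)(1-\psi^2)\right]' .
\]
It is convenient to introduce
\begin{equation}\label{E:AB}
A=\frac{2a}{\pi},\qquad B=\frac{2c}{3\pi}(\kappa-1),\qquad
U=B(1+\kappa)\ln r-Q,
\end{equation}
where $Q=8\pi\hat p-A/2$. The result is
\begin{align}
8\pi r^4\rho^{\rm q}&=-\tfrac12A(1-\psi^2)(4\psi'+1-\psi^2)-2B\psi'+U,
\label{E:q1}\\
8\pi r^4(\rho^{\rm q}+p_r^{\rm q})&=-2A(1-\psi^2)w-2B(w+\psi^2),
\label{E:q2}\\
8\pi r^4(\rho^{\rm q}+p_t^{\rm q})
&=A\left[(\kappa-1)(1-\psi^2)-2\psi'(1+\nu\psi)\right]\notag\\
&\quad+B\left[\tfrac12(\kappa-1)-3\psi'-\nu\psi\right]+2U.\label{E:q3}
\end{align}

Eq.~(\ref{E:q2}) is the desired relation between the conformal factor and
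the exotic matter. It contains neither the constant $Q$ nor the
renormalization scale. Changing that scale, or equivalently the
Weyl-squared coupling, only shifts $Q$ by a multiple of $\kappa^2-1$.

For $\kappa=1$, the tensor must vanish in Minkowski space, where $r=e^y$
and $n=e^{-y}$. So in the conformal vacuum
\begin{equation}\label{E:kappa1}
B=Q=U=0\qquad(\kappa=1).
\end{equation}
As a check, de Sitter space has $1-\psi^2=-\psi'=H^2r^2$, and
Eq.~(\ref{E:q1}) yields $\rho^{\rm q}=3aH^4/8\pi^2$. For one scalar field
this is the familiar value $H^4/960\pi^2$ \cite{BD82}.

\section{The null energy condition}

The goal of this section is statement (I), so let $\alpha=0$ and leave
$\Lambda$ arbitrary. Writing
\begin{equation}\label{E:D}
D=r^2+A\psi^2-A-B,
\end{equation}
we obtain from Eqs.~(\ref{E:semi}), (\ref{E:G}), (\ref{E:q2}) and
(\ref{E:q3})
\begin{align}
8\pi r^4(\rho^{\rm cl}+p_r^{\rm cl})&=2(B\psi^2-Dw),\label{E:cl1}\\
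8\pi r^4(\rho^{\rm cl}+p_t^{\rm cl})
&=r^2(1+\kappa+2\nu\psi)+(2A+3B+2A\nu\psi)\psi'\notag\\
&\quad-A(\kappa-1)(1-\psi^2)+B\left[\nu\psi-\tfrac12(\kappa-1)\right]-2U.
\label{E:cl2}
\end{align}
Assume that both expressions are nonnegative everywhere. With $u=1/r$
and $d\lambda=n\,dy$, we have $\psi=-nu_\lambda/u$ and
$w=-n^2u_{\lambda\lambda}/u$. The radial condition therefore becomes
\begin{equation}\label{E:convex}
D\,u\,u_{\lambda\lambda}\ge-B\,u_\lambda^2 .
\end{equation}
Near both ends $u\to0$ and $D>0$.

\emph{The value of $\kappa$.} Suppose that $\kappa<1$, so that $B<0$. If
$D$ has no zero, then $u$ is convex by (\ref{E:convex}). This is
impossible for a positive function tending to zero at both ends. If $D$
does have zeros, then (\ref{E:convex}) forces $u_\lambda=0$ at the last
one. Beyond that point $u$ is convex, hence nondecreasing, and again
cannot tend to zero. We conclude that $\kappa\ge1$ and $B\ge0$.

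\emph{The throat radius.} Suppose that $r_0^2\ge A+B$, and let
$\lambda_1$ be the last point at which $r=r_0$. For $\lambda>\lambda_1$
we have $D\ge r^2-r_0^2>0$, so that
\begin{equation}\label{E:convex2}
u_{\lambda\lambda}+\frac{B\,u\,u_\lambda^2}{1-r_0^2u^2}\ge0 .
\end{equation}
Let $\beta=B/(2r_0^2)$, which is less than $1/2$, and define
\[
Y(\lambda)=\int_{u(\lambda)}^{1/r_0}(1-r_0^2v^2)^{-\beta}\,dv .
\]
Then $Y_{\lambda\lambda}$ equals $-(1-r_0^2u^2)^{-\beta}$ times the left
side of (\ref{E:convex2}), so $Y$ is concave. Since $u$ has a maximum at
$\lambda_1$,
\[
Y=O\big((\lambda-\lambda_1)^{2-2\beta}\big)=o(\lambda-\lambda_1).
\]
A concave function with this behavior is nonpositive for
$\lambda>\lambda_1$, whereas $Y>0$. Hence $r_0^2<A+B$, which is the bound
(\ref{E:bound}).

\emph{The redshift function.} Write $\kappa=k^2$ with $k\ge1$. If
$\nu^2<k^2$, then $n=\cosh ky$ after shifting $y$ and rescaling $t$. It
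remains to exclude $\nu^2\ge k^2$. Reversing $y$ if necessary, we may
then put $\nu=-m$, where $m\ge k$ and $m'=m^2-k^2\ge0$.

Consider the upper end $y\to y_+$. Since $B/D\to0$, for any $\eta>1$ the
radial condition gives
\begin{equation}\label{E:riccati}
\psi'\le\psi(\eta\psi-m)
\end{equation}
on some final interval $J$. If $B=0$, we may take $\eta=1$. It follows that
\begin{equation}\label{E:lower}
\psi\ge m/\eta\qquad\text{on }J .
\end{equation}
Indeed, if this failed at one point, then by (\ref{E:riccati}) $\psi$
would afterward be nonpositive or bounded above by a decaying
exponential, and $\ln r=\int\psi\,dy$ would be bounded above. For the
same reason, if $\psi$ is bounded above on $J$, then $y_+=\infty$.

First let $k=1$ and $m\equiv1$. By Eqs.~(\ref{E:kappa1}) and
(\ref{E:cl2}), the transverse condition is
\begin{equation}\label{E:k1}
(1-\psi)(r^2+A\psi')\ge0,
\end{equation}
and $\psi\ge1$ on $J$. Wherever $\psi>1$, we have $\psi'\le-r_0^2/A$. So
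$\psi$ would reach $1$ with a negative slope and then violate
(\ref{E:lower}). Thus $\psi\equiv1$ on $J$. Let $(y_1,y_+)$ be the largest
interval on which $\psi\equiv1$. The point $y_1$ is interior because
$\psi=0$ at the throat. Near $y_1$, both $D$ and $r^2+A\psi'$ are
positive, so that $\psi\le1$ and $\psi'\le\psi(\psi-1)\le0$. Together
with $\psi(y_1)=1$, these inequalities give $\psi\equiv1$ just to the left
of $y_1$, a contradiction.

In all other cases $2m^2>1+\kappa$. Since $m$ is nondecreasing,
(\ref{E:lower}) shows that we can choose $\eta\in(1,2)$ and $\delta>0$
such that $2m\psi-1-\kappa\ge2\delta m\psi$ on a final interval. Also,
(\ref{E:riccati}) implies that $\psi r^{-\eta}$ is nonincreasing, so
$\psi=o(r^2)$. As $U$ is bounded below, Eq.~(\ref{E:cl2}) now yields
\begin{equation}\label{E:final}
(2A+3B-2Am\psi)\,\psi'\ge\delta r^2m\psi>0
\end{equation}
near $y_+$. The factor in parentheses therefore has a fixed sign. If it
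is positive, then $\psi$ is bounded, while (\ref{E:final}) gives
$\psi'\to\infty$, contrary to (\ref{E:riccati}). If it is negative, then
$\psi'\le-\delta r_0^2/(2A)$. Hence $y_+=\infty$ and $\psi\to-\infty$,
contrary to (\ref{E:lower}). This completes the proof of (I).

In particular, neither of the families (\ref{E:case1}) and
(\ref{E:case2}) contains a wormhole whose conformal factor accounts for
the exotic matter.

The argument also applies to the truncated wormholes of
Ref.~\cite{pK16}, as long as the state inside the cut-off $r=r_c$ is the
invariant vacuum. Let $\kappa=0$ and $\psi>0$ for $r_0<r\le r_c$. By
(\ref{E:convex}), $D$ cannot vanish on this range. Nor can it be
positive, for then $u$ would be convex and $r$ could not increase from the
throat. So $D<0$, and
\begin{equation}\label{E:cutoff}
r_c^2<\frac{2}{3\pi}(3a-c),
\end{equation}
whatever the energy density. For free fields the right side is
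$(N_{1/2}+10N_1)/(36\pi)$. It vanishes for scalars, which saturate the
Hofman--Maldacena inequality $3a\ge c$ \cite{HM08}.

\section{Wormhole structure}

We now turn to statement (II), again with $\alpha=0$. By
Eq.~(\ref{E:cl1}), the radial condition is met if $B\ge0$ and $D$ and $w$
have opposite signs. So both should change sign on the same sphere. (A
similar role is played by branch surfaces in Einstein-Gauss-Bonnet gravity
\cite{MN08}.) Let $\kappa=k^2\ge1$ and
\begin{equation}\label{E:family}
n=\cosh ky,\qquad r=r_0\cosh^p ky,\qquad p>0,\qquad-\infty<y<\infty .
\end{equation}
With $\tau=\tanh ky$, we find that
\[
\psi=pk\tau,\qquad\nu=k\tau,\qquad w=p\kappa\left[1-(2+p)\tau^2\right].
\]
The function $D$ increases with $|y|$. It vanishes at $\tau^2=1/(2+p)$ if
and only if
\begin{equation}\label{E:tune}
r_0^2=\left(\frac{1+p}{2+p}\right)^p
\left[A+B-\frac{A\kappa p^2}{2+p}\right].
\end{equation}
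The right side tends to $A+B$ as $p\to0$ and is negative for large $p$.
So Eq.~(\ref{E:tune}) has a solution $p>0$ for every $r_0$ allowed by
(\ref{E:bound}). Then $Dw\le0$, and $\rho^{\rm cl}+p_r^{\rm cl}\ge0$
everywhere.

Next, since $\psi'>0$ and $\nu\psi\ge0$, Eq.~(\ref{E:cl2}) gives
\[
8\pi r^4(\rho^{\rm cl}+p_t^{\rm cl})\ge
(1+\kappa)(r^2-2B\ln r)-(\kappa-1)\left(A+\tfrac12B\right)+2Q .
\]
For $\kappa=1$ the right side is $2r^2>0$. For $\kappa>1$ we minimize over
$r$ and find that it is nonnegative whenever
\begin{equation}\label{E:Q}
2Q\ge(\kappa-1)\left(A+\tfrac12B\right)+(1+\kappa)B(\ln B-1).
\end{equation}
This is the condition on the renormalization scale mentioned in (II). The
fluid is automatically conserved, by the Bianchi identity and the
conservation of $T^{\rm q}_{\mu\nu}$.

The flare-out condition holds, since $db/dr=1-2p\kappa<1$ at the throat.
Moreover, $l$ ranges over the whole real line and $e^\Phi\ge r_0$. A
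geodesic with energy $\mathcal{E}$, angular momentum $\mathcal{J}$ and
squared norm $\epsilon$ obeys
\begin{equation}\label{E:geo}
\dot l^{\,2}=\mathcal{E}^2e^{-2\Phi}-\mathcal{J}^2/r^2+\epsilon .
\end{equation}
So $\dot l$ is bounded, as are $\dot t$ and the angular velocity. The
spacetime is therefore geodesically complete, and (II) is established.

The case $\kappa=p=1$ is especially simple. After rescaling $t$, it is
\begin{equation}\label{E:simple}
ds^2=-\left(1+\frac{l^2}{r_0^2}\right)^2dt^2+dl^2+(l^2+r_0^2)\,d\Omega^2,
\qquad r_0^2=\frac{8a}{9\pi}.
\end{equation}
Its spatial geometry, $b=r_0^2/r$, is that of the Ellis wormhole
\cite{hE73}. With $z=r_0^2/r^2$, the classical matter satisfies
\begin{align*}
8\pi r^2(\rho^{\rm cl}+p_r^{\rm cl})&=\tfrac12(3z-2)^2(3z+2)\ge0,\\
8\pi r^2(\rho^{\rm cl}+p_t^{\rm cl})&=\tfrac12(2-z)(4+9z^2)>0 .
\end{align*}

Smaller values of $p$ also give a positive energy density. For $\kappa=1$,
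$\Lambda=0$ and $p\le1/2$,
\[
r^2G_{\hat t\hat t}=(1-2p)(1-\tau^2)+(1-p^2)\tau^2\ge0,
\]
while $\rho^{\rm q}<0$ by Eq.~(\ref{E:q1}). Hence $\rho^{\rm cl}>0$, and
the classical matter obeys the weak energy condition. By
Eq.~(\ref{E:tune}), these solutions cover the range $0.7A\le r_0^2<A$. So
the bound $r_0^2<2a/\pi$ is sharp even under this stronger requirement.

\section{Anti-de Sitter wormholes}

It remains to prove statement (III). We take $\kappa=1$, so that the
Weyl-squared coupling has no effect. We also make $R$ constant, so that
the $R^2$ coupling merely changes the constants in the field equations.

Given $\Lambda<0$, let $\mu$ be the positive root of
\begin{equation}\label{E:mu}
\Lambda=-\tfrac32\mu-\tfrac38A\mu^2 .
\end{equation}
If $R=-6\mu$, the left side of Eq.~(\ref{E:semi}) reduces to
\[
FG_{\mu\nu}+(\Lambda+18\alpha\mu^2)g_{\mu\nu},\qquad F=1-12\alpha\mu .
\]
Our only assumption is that
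\begin{equation}\label{E:Geff}
\Delta_*\equiv\frac FA+\frac\mu2>0 .
\end{equation}
It says that the effective gravitational constant in
Eq.~(\ref{E:a2}) below is positive in the anti-de Sitter vacuum. It always
holds for $\alpha\le0$, and it holds for any $\alpha$ if $|\Lambda|$ is
small enough.

Let $n=\cosh y$. By Eq.~(\ref{E:R}), the condition $R=-6\mu$ is the
differential equation
\begin{equation}\label{E:ode}
(nr')'=\mu nr^3,\qquad r(0)=r_0,\qquad r'(0)=0,
\end{equation}
which we solve on its maximal interval $(-y_+,y_+)$. The solution is even,
so it suffices to consider $y\ge0$. Since $r'\ge\mu r_0^3\tanh y$, the
radius increases. It tends to infinity at $y_+$, whether or not $y_+$ is
finite. Define
\begin{equation}
K=\frac{1-\psi^2}{r^2},\quad S=K+\frac{\psi'}{r^2},\quad
P=\frac{1+\nu\psi}{r^2},\quad\Delta=K+\frac\mu2 .
\end{equation}
Then $w=r^2(S-P)$ and $\Delta'=-2\psi S$, while Eq.~(\ref{E:ode}) is
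equivalent to each of the relations
\begin{equation}\label{E:relations}
2\Delta=S+P,\qquad w=\mu r^2-2\psi(\psi+\nu).
\end{equation}
Eqs.~(\ref{E:G}), (\ref{E:q1})--(\ref{E:q3}) and (\ref{E:mu}) now give
\begin{align}
8\pi\rho^{\rm cl}&=A\left[3\Delta\Delta_*-\tfrac32\Delta^2
+2S(\Delta-\Delta_*)\right],\label{E:a1}\\
8\pi(\rho^{\rm cl}+p_r^{\rm cl})&=2A(S-P)(\Delta-\Delta_*),\label{E:a2}\\
8\pi(\rho^{\rm cl}+p_t^{\rm cl})&=2AP(S+\Delta_*-\Delta).\label{E:a3}
\end{align}

To determine the signs, we differentiate the second relation in
(\ref{E:relations}), using $\nu'=1-\nu^2$ and $\psi'=w+\psi(\psi+\nu)$.
The result is
\begin{equation}\label{E:w}
(n^2r^2w)'=-2n^2r^2\psi(1+\nu\psi)\le-(r^2)' .
\end{equation}
Let $x=\mu r_0^2=w(0)$. Integration gives $n^2r^2w\le r_0^2(1+x)-r^2$. So
$w$ has exactly one positive zero $y_*$. This zero is simple, and
\begin{equation}\label{E:rstar}
x\le\mu r(y_*)^2\le x(1+x).
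\end{equation}
Similarly, $r^2S=w+1+\nu\psi$ satisfies
\[
(r^2S)'+(2\psi+\nu)\,r^2S=(\psi+\nu)(1+\nu\psi)\ge0 .
\]
Since $S(0)>0$, it follows that $S>0$ throughout. Hence $\Delta$ is
positive and strictly decreasing.

Next we choose $r_0$. At $y_*$ we have $S=P$, so that $\Delta=P$, and
$2\psi^2\le\mu r^2$ by (\ref{E:relations}). Using (\ref{E:rstar}) and
$0<\nu<1$, we obtain
\begin{equation}
\frac{1}{x(1+x)}\le\frac{\Delta(y_*)}{\mu}\le\frac1x+\frac{1}{\sqrt{2x}} .
\end{equation}
Because the zero is simple, $\Delta(y_*)$ depends continuously on $r_0$.
It therefore takes every positive value, and by (\ref{E:Geff}) there is an
$r_0$ for which $\Delta(y_*)=\Delta_*$. For this choice,
\begin{equation}\label{E:signs}
\begin{aligned}
&S\ge P\quad\text{and}\quad\Delta\ge\Delta_*&&\text{for }y\le y_*,\\
&S\le P\quad\text{and}\quad\Delta\le\Delta_*&&\text{for }y\ge y_* .
\end{aligned}
\end{equation}

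The NEC now follows. The right side of Eq.~(\ref{E:a2}) is nonnegative by
(\ref{E:signs}). The last factor in Eq.~(\ref{E:a3}) is at least $S$ in
the outer region. In the inner region it is positive because it equals
$\Delta_*+\frac12(S-P)$.

For the dominant energy condition we also need the two differences
\begin{align}
8\pi(\rho^{\rm cl}-p_r^{\rm cl})&=A\Delta(\Delta+2\Delta_*),\\
8\pi(\rho^{\rm cl}-p_t^{\rm cl})&=A\left[\Delta_*(P-S)+S^2
+\tfrac14(S-P)^2\right],
\end{align}
which follow from Eqs.~(\ref{E:a1})--(\ref{E:a3}) and $2\Delta=S+P$. The
first is always positive, and the second is positive in the outer region.
In the inner region, $\Delta_*\le\Delta$ gives
$\Delta_*(P-S)\ge\frac12(P^2-S^2)$, so the bracket is at least
$\frac12(S^2+P^2)>0$. Thus
\begin{equation}
\rho^{\rm cl}\ge|p_r^{\rm cl}|,\qquad\rho^{\rm cl}>|p_t^{\rm cl}|
\end{equation}
everywhere.

Finally, consider the ends. Since $\Delta>0$, we have
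$\psi^2<1+\mu r^2/2$, and so $P=O(1/r)$. By (\ref{E:signs}), $S$ and
$\Delta$ are $O(1/r)$ as well. The classical stress-energy tensor
therefore decays like $1/r$ or faster. The Weyl tensor vanishes, so the
curvature tends to that of anti-de Sitter space of radius $\sqrt{2/\mu}$.
Since $dr/dl=\psi\sim\sqrt{\mu/2}\,r$, both ends lie at infinite proper
distance, and Eq.~(\ref{E:geo}) again gives geodesic completeness. This
proves (III).

The substitution $\cosh y=1/\sin\chi$ shows that this wormhole is
conformal to the Einstein static universe with two polar caps removed.
The quantum state is the restriction of the ground state of that
universe, which amounts to transparent boundary conditions at the two
ends. When $F>0$, in particular when $\alpha=0$, the quantum fields are
the only source of the NEC violation.

\section{Conclusion}

This paper has asked whether conformal symmetry can account for the
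exotic matter in a wormhole. In semiclassical gravity the question has an
exact answer, because the radial null energy of the invariant vacuum is
fixed by the conformal factor and the two anomaly coefficients. In the
absence of an $R^2$ coupling, the answer is negative for the static
conformal factors of Refs.~\cite{pK16,BHL07}. It is affirmative for the
time-dependent factor $\psi\cos kt$ with $k\ge1$, for precisely the throat
radii in (\ref{E:bound}), under the conditions stated in (II). With a
negative cosmological constant, the classical matter can even satisfy the
dominant energy condition. All of these wormholes are smooth and complete,
so the cut-off and the exotic thin shell of Ref.~\cite{pK16} are not
needed.

The results have some limitations. The classical fluid is determined from
the field equations and not from a Lagrangian, and stability has not been
examined. Also, the bound (\ref{E:bound}) can be written
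\[
\frac{a}{r_0^2}+\frac{c\,\sqrt{\mathcal{C}^2}}{2\sqrt3}>\frac\pi2
\qquad\text{at the throat}.
\]
So for $\alpha=0$ some curvature component must be at least of order
$1/(a+c)$. With many fields this is small in Planck units, but it is the
scale at which corrections to Eq.~(\ref{E:semi}) are expected to become
important \cite{gD10,F19}. The wormholes found here are exact solutions of
the semiclassical equations, and statement (I) shows that, in the
invariant vacuum, no conformally symmetric solution with $\alpha=0$ can
avoid this scale.

\end{document}
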